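# Model completions and definable principal congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Reggio gave algebraic criteria for a variety to have a model completion. We sharpen them in three ways.

- Equational definability of principal congruences (EDPC), a hypothesis in their version of the Ghilardi–Zawadowski theorem, becomes a consequence. Congruence distributivity and the compact intersection property suffice.
- Their characterization for Hamiltonian varieties of pointed residuated lattices extends to all varieties with the congruence extension property, and to all semilinear or bounded varieties.
- Given congruence extension, a model *companion* already forces EDPC in all these cases.

With no hypothesis, a variety of pointed residuated lattices that has a model completion has first-order definable principal congruences. We construct one that lacks EDPC.

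## 1. Introduction

Languages are algebraic and contain a constant. A variety has a model companion or completion if its first-order theory does. We write AP for the amalgamation property, CEP for the congruence extension property, and CD for congruence distributive. A variety $V$:

- has **DPC** if one first-order formula defines the relation $(a,b)\in\mathrm{Cg}^A(c,d)$ in all $A\in V$, and **EDPC** if a finite conjunction of equations does;
- has **CIP** if, in each member, the intersection of two compact congruences is compact;
- is **coherent** if finitely generated subalgebras of finitely presented members are finitely presented;
- has **EVRP** (the equational variable restriction property) if for each conjunction of equations $\gamma(\bar x,y)$ there is $\pi(\bar x)$, either $\bot$ or a conjunction of equations, such that $V\models\pi\to\gamma$ and every conjunction of equations in $\bar x$ that implies $\gamma$ in $V$ also implies $\pi$.

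### Known results

Wheeler [Wh] characterized the universal classes with finite presentations that have a model completion. Metcalfe and Reggio [MR, Theorem 3.2] extended this to all universal classes of algebras. For a variety, their criterion is coherence, AP, and a "conservative model extension property". The last condition is hard to prove or refute, and the following results replace it or extract its content in special cases.

**(K1)** A coherent variety with AP, EDPC and EVRP has a model completion. Conversely, a variety with EDPC, CIP and a model completion is coherent and has AP and EVRP. This is [MR, Theorem 4.5 and Proposition 4.7], generalizing Ghilardi and Zawadowski [GZ].

**(K2)** A CD variety with CEP, a "guarded deduction theorem", and a model completion has EDPC [MR, Theorem 5.7].

**(K3)** A Hamiltonian variety of pointed residuated lattices has a model completion if and only if it is coherent and has AP, EDPC and EVRP [MR, Theorem 6.6]. Here *Hamiltonian* means that some fixed power $(x\wedge e)^k$ is always central. Such varieties have CEP.

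Earlier, Kowalski and Metcalfe [KM] derived EDPC from coherence for Hamiltonian varieties closed under canonical extensions. To my knowledge, (K1)–(K3) have not been improved.

### New results

Say that $V$ has **property (I)** if no subdirectly irreducible member of $V$ has a subalgebra isomorphic to a product of two nontrivial algebras.

**Theorem A.** For any variety $V$, the following are equivalent.

1. $V$ is coherent and has AP, EDPC and EVRP.
2. $V$ has a model completion, is CD, and has CIP.

If $V$ has a finite language and a lattice reduct, they are equivalent to:

3. $V$ has a model completion and property (I).

If $V$ is a variety of pointed residuated lattices, they are also equivalent to:

4. $V$ has a model completion and CEP.

Thus EDPC can be weakened to CD in the converse half of (K1). In (K3), "Hamiltonian" can be weakened to CEP, which is itself necessary for (1). For semilinear or bounded varieties, not even CEP need be assumed (Corollary 7).

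**Theorem B.** Every variety of pointed residuated lattices with a model completion has DPC.

**Theorem C.** Let $V$ be a CD variety with CEP and a model *companion*. Then $V$ has EDPC in each of the following cases.

- (a) $\mathrm{Cg}(x_1,x_2)\cap\mathrm{Cg}(x_3,x_4)$ is compact in the free algebra $F_V(x_1,\dots,x_4)$.
- (b) $V$ has a finite language, a lattice reduct, and property (I).
- (c) $V$ is a variety of pointed residuated lattices.
- (d) $V$ has a guarded deduction theorem.

Case (d) strengthens (K2) and is a small modification of its proof. Cases (a)–(c) assume no deduction theorem.

**Theorem D.**

1. There is a locally finite variety of integral, distributive, pointed residuated lattices that has AP and a model completion, but neither CEP nor EDPC.
2. There is a variety in a countably infinite language that has a Boolean algebra reduct, CEP, property (I) and a model completion, but not EDPC.

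By D(1), statement (K3) is false for arbitrary pointed residuated lattices, and DPC cannot be improved to EDPC in Theorem B. The same example shows that CIP, (I) and CEP cannot be deleted from conditions (2), (3) and (4). By D(2), finiteness of the language is needed in A(3) and C(b), and the guarded deduction theorem cannot simply be deleted from (K2).

## 2. Preliminaries

We use the following facts from [CK, §3.5]. Let $T^*$ be a model companion of $V$. Its models are the existentially closed members of $V$. Every member of $V$ embeds in one, and embeddings between them are elementary. If $T^*$ is a model completion, then it has quantifier elimination and $V$ has AP.

EDPC implies CD and CEP (see [MR, Proposition 4.4]), and varieties with a lattice reduct are CD. We write $\mathrm{id}$ for the least congruence. For a homomorphism $h$, let $h^*\alpha$ be the congruence generated by the image of $\alpha$. In a CD variety, the distributive law gives:

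**(P1)** If $h$ is surjective, then $h^*(\alpha\cap\beta)=h^*\alpha\cap h^*\beta$.

**(P2)** Every congruence of a finite product is a product of congruences.

We also use a theorem of Blok and Pigozzi [BP, Theorem 1.5]:

**(P3)** A variety is CD and has CIP if and only if there is a finite set of equations $\Delta(x_1,\dots,x_4)$ such that, in every member,
$$\mathrm{Cg}(a_1,a_2)\cap\mathrm{Cg}(a_3,a_4)=\mathrm{Cg}(\Delta(\bar a)).$$

Let $\eta_1,\eta_2$ be the kernels of the two projections of a product $A\times B$. For a congruence $\theta$ of $A$, we always regard $A$ as a subalgebra of $A\times A/\theta$ through $a\mapsto(a,a/\theta)$.

## 3. Splitting and amalgamation

Say that an extension $C$ of $A\times B$ **splits** if it has congruences $\alpha\supseteq\eta_1$ and $\beta\supseteq\eta_2$ with $\alpha\cap\beta=\mathrm{id}$.

**Lemma 1.** A CD variety has (I) if and only if, within it, every extension of every product $A\times B$ splits. Every CD variety with CIP has (I).

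*Proof.* If a subdirectly irreducible $C$ splits, then $\alpha$ or $\beta$ is $\mathrm{id}$, so $A$ or $B$ is trivial.

Conversely, assume (I) and let $A\times B\le C$. If $C/\theta$ is subdirectly irreducible, then by (P2) and (I), $\theta$ contains $\eta_1$ or $\eta_2$. Let $\alpha$ be the intersection of those $\theta$ containing $\eta_1$, and $\beta$ the intersection of those containing $\eta_2$. Birkhoff's subdirect representation theorem gives $\alpha\cap\beta=\mathrm{id}$.

Finally, assume CIP and let $A,B$ be nontrivial. Choose non-diagonal pairs $(a_1,a_2)\in\eta_1$ and $(a_3,a_4)\in\eta_2$. The equations $\Delta(\bar a)$ of (P3) hold in $A\times B$, hence in every extension. So no extension is subdirectly irreducible. ∎

AP implies CEP in residually small CD varieties, by Bergman and McKenzie [BM]; see also Kearnes [Ke]. The first part of the next lemma is an analogue with (I) in place of residual smallness.

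**Lemma 2.** Let $V$ be a CD variety with (I) and AP. Then $V$ has CEP. If $V$ also has EDPC, then it has CIP.

*Proof.* Let $A\le B\in V$ and let $\theta$ be a congruence of $A$. Amalgamate $B$ and $A\times A/\theta$ over $A$. The amalgam splits, say by $\alpha,\beta$, and $\theta\subseteq\eta_2\subseteq\beta$. If $a,b\in A$ and $a\mathrel\beta b$, then
$$(a,a/\theta)\mathrel\beta(b,b/\theta)\mathrel\beta(a,b/\theta).$$
The outer two elements are also $\alpha$-related, so they are equal, and $a\mathrel\theta b$. Hence $\beta\cap B^2$ extends $\theta$.

Next we show that (P1) holds for *every* homomorphism $h:A\to C$ in $V$. Given congruences $\alpha,\beta$ of $A$, put $\gamma=h^*(\alpha\cap\beta)$. Let $A'$ be the image of $A$ in $C/\gamma$, and let $\alpha',\beta'$ be the congruences of $A'$ generated by the images of $\alpha,\beta$. By (P1), $\alpha'\cap\beta'=\mathrm{id}$. We can therefore amalgamate $C/\gamma$ and $A'/\alpha'\times A'/\beta'$ over $A'$. The amalgam splits, so $\alpha'$ and $\beta'$ lie in congruences of $C/\gamma$ that meet in $\mathrm{id}$. Thus $h^*\alpha\cap h^*\beta\subseteq\gamma$. The reverse inclusion is clear.

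Let $\Sigma$ be the set of equations belonging to $\mathrm{Cg}(x_1,x_2)\cap\mathrm{Cg}(x_3,x_4)$ in $F_V(x_1,\dots,x_4)$. By the previous paragraph, every member of $V$ satisfies
$$\mathrm{Cg}(a_1,a_2)\cap\mathrm{Cg}(a_3,a_4)=\mathrm{Cg}(\Sigma(\bar a)).$$
Under EDPC, the assertion that the left side is $\mathrm{id}$ is first-order. By compactness, $\Sigma$ is equivalent in $V$ to a finite subset $\Delta$. Applying this equivalence modulo $\mathrm{Cg}(\Delta(\bar a))$ gives $\mathrm{Cg}(\Sigma(\bar a))=\mathrm{Cg}(\Delta(\bar a))$. Now apply (P3). ∎

## 4. Defining principal congruences

Call a primitive positive formula in $x_1,\dots,x_4$ **sound** if it implies $(x_1,x_2)\in\mathrm{Cg}(x_3,x_4)$ throughout $V$. By Mal'cev's description of principal congruences, every instance of this relation is witnessed by a sound formula.

The next lemma adapts to model companions the theorem of Fried, Grätzer and Quackenbush [FGQ] that CD, CEP and DPC imply EDPC.

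**Lemma 3.** Let $V$ be a CD variety with CEP and a model companion $T^*$. If one formula defines principal congruences in all models of $T^*$, then $V$ has EDPC.

*Proof.* By compactness, finitely many sound formulas $\exists\bar z\,\omega_i(\bar x,\bar z)$, $1\le i\le n$, witness all instances in models of $T^*$.

Let $E_i\in V$ be presented by generators $\bar x,\bar z$ and relations $\omega_i$. Then $(x_1,x_2)\in\mathrm{Cg}(x_3,x_4)$ in $E_i$. By CEP, this already holds in the subalgebra generated by $\bar x$. Take a sound formula witnessing it there, and replace the witnesses by terms in $\bar x$. This gives a sound conjunction of equations $\Phi_i(\bar x)$ with $V\models\omega_i\to\Phi_i$.

Every member of $V$ embeds in a model of $T^*$. Since the $\Phi_i$ are quantifier-free, their disjunction defines principal congruences throughout $V$.

Suppose no single $\Phi_i$ does. For each $i$, choose $A_i\in V$ with $(a_i,b_i)\in\mathrm{Cg}(c_i,d_i)$ and $\Phi_i(a_i,b_i,c_i,d_i)$ false. In $\prod_iA_i$, (P2) gives $(a,b)\in\mathrm{Cg}(c,d)$, although every $\Phi_i(a,b,c,d)$ fails. This is a contradiction. ∎

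**Proof of Theorem C(d).** By [MR, Proposition 5.6], there is a quantifier-free formula $\xi$ such that $(a,b)\in\mathrm{Cg}^A(c,d)$ if and only if every extension of $A$ in $V$ satisfies $\forall\bar z\,\xi(a,b,c,d,\bar z)$. For existentially closed $A$, this is equivalent to $A$ itself satisfying that formula. Apply Lemma 3. ∎

As in Glass and Pierce [GP] and in [MR], we shall certify non-membership in a congruence by an "orthogonal" witness in an extension.

**Proof of Theorem C(a).** Let $\Delta(x_1,\dots,x_4)$ be a finite set of equations generating the given intersection.

In $F_V(x,y)^2$, put $\sigma=\mathrm{Cg}((x,x),(y,y))$. Then
$$((x,x),(x,y))\in\eta_1\cap(\sigma\vee\eta_2)\subseteq\sigma.$$
Fix a sound formula $\rho$ witnessing this membership. We claim that in every existentially closed $M\in V$,
$$(a,b)\notin\mathrm{Cg}^M(c,d)\iff M\models\exists v\,\bigl(v\ne a\ \&\ \rho(a,v,a,b)\ \&\ \Delta(a,v,c,d)\bigr).$$

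Suppose $(a,b)\notin\theta=\mathrm{Cg}^M(c,d)$. In $M\times M/\theta$, take $v=(a,b/\theta)\neq a$. Then $\rho(a,v,a,b)$ holds, because some homomorphism from $F_V(x,y)^2$ sends $(x,x),(x,y),(y,y)$ to $a,v,b$. Also $\Delta(a,v,c,d)$ holds, because $(a,v)\in\eta_1$ and $(c,d)\in\eta_2$. Since $M$ is existentially closed, it contains a witness.

Conversely, suppose $v\in M$ is a witness and $(a,b)\in\mathrm{Cg}^M(c,d)$. By soundness, $(a,v)\in\mathrm{Cg}^M(c,d)$. By CEP, $(a,v)\in\mathrm{Cg}^E(c,d)$, where $E$ is the subalgebra generated by $a,v,c,d$. But (P1) gives
$$\mathrm{Cg}^E(a,v)\cap\mathrm{Cg}^E(c,d)=\mathrm{Cg}^E(\Delta(a,v,c,d))=\mathrm{id}.$$
So $v=a$, a contradiction. The claim follows, and Lemma 3 applies. ∎

In the remaining cases there may be no finite set $\Delta$. Instead we enclose each derivation of a congruence in a lattice interval.

Say that a variety with a lattice reduct **splits convexly** if, whenever $A\times B\le C$ in the variety, some subalgebra $D\le C$ containing the convex hull of $A\times B$ splits. By Lemma 1, property (I) implies this, with $D=C$.

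**Proposition 4.** Suppose $V$ has a finite language and a lattice reduct, and splits convexly.

1. If $V$ has a model companion $T^*$, then one formula defines principal congruences in all models of $T^*$.
2. If $V$ has a model completion, then $V$ has DPC.

*Proof.* Write $x\sim_yx'$ for $x\wedge y=x'\wedge y$. Let $\mathrm{Comp}(l,u,y)$ say:

> For every basic operation $F$, whenever all $x_i,x_i'$ and both $F(\bar x),F(\bar x')$ lie in $[l,u]$, and $x_i\sim_yx_i'$ for all $i$, we have $F(\bar x)\sim_yF(\bar x')$.

This is first-order because the language is finite. Let $\delta(a,b,c,d,l,u)$ be the formula
$$a,b,c,d\in[l,u]\ \ \&\ \ \forall y\,\bigl((\mathrm{Comp}(l,u,y)\ \&\ c\sim_yd)\to a\sim_yb\bigr).$$
Fix $A\in V$ and $a,b,c,d\in A$, and put $\theta=\mathrm{Cg}^A(c,d)$.

*Claim 1. If $(a,b)\in\theta$, there are $l,u\in A$ such that $\delta$ holds in every extension of $A$ in $V$.*

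The pair $(a,b)$ is derived from $(c,d)$ by finitely many uses of reflexivity, symmetry, transitivity, and compatibility with basic operations. Let $l$ and $u$ be the meet and join of all elements occurring in the derivation, including $c$ and $d$. If $\mathrm{Comp}(l,u,y)$ holds and $c\sim_yd$, then by induction every pair in the derivation lies in $\sim_y$.

*Claim 2. If $(a,b)\notin\theta$, then for all $l,u\in A$, $\delta$ fails in every extension $C\in V$ of $A\times A/\theta$.*

We may assume $a,b,c,d\in[l,u]$. Choose $D\le C$ and congruences $\alpha,\beta$ of $D$ witnessing convex splitting. Put $y=(l,u/\theta)$, so that $y\mathrel\alpha l$ and $y\mathrel\beta u$. Every $x$ in the interval $[l,u]$ of $C$ belongs to $D$ and satisfies
$$(x\wedge y)\mathrel\alpha l,\qquad(x\wedge y)\mathrel\beta x.$$
Since $\alpha\cap\beta=\mathrm{id}$, the relations $\sim_y$ and $\beta$ coincide on this interval. Hence $\mathrm{Comp}(l,u,y)$ holds and $c\sim_yd$. However, $a\wedge y=(l,a/\theta)\ne(l,b/\theta)=b\wedge y$. This proves Claim 2.

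For (1), let $A\models T^*$ and embed $A\times A/\theta$ in some $C\models T^*$. Then $A\preceq C$. By the two claims, $(a,b)\in\theta$ if and only if $A\models\exists l,u\,\delta$.

For (2), let $\chi$ be a quantifier-free equivalent of $\delta$ modulo the model completion $T^*$. For arbitrary $A\in V$, again embed $A\times A/\theta$ in some $C\models T^*$. On tuples from $A$, the formula $\delta$ holds in $C$ if and only if $\chi$ holds in $A$. So $(a,b)\in\theta$ if and only if $A\models\exists l,u\,\chi$. ∎

Proposition 4(1) and Lemma 3 prove **Theorem C(b)**.

## 5. Residuated lattices

A *residuated lattice* is a lattice with a monoid structure $(\cdot,e)$ and operations $\backslash,/$ such that
$$xy\le z\iff y\le x\backslash z\iff x\le z/y.$$
A *pointed* residuated lattice has one further constant $0$, which is arbitrary. Multiplication distributes over joins. In this section, "subuniverse" refers to the language without $0$, and $H^-=\{h\in H:h\le e\}$.

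The next lemma generalizes a familiar fact about disjoint convex subgroups of a lattice-ordered group.

**Lemma 5.** Let $H,K$ be convex subuniverses of a residuated lattice $C$. Suppose $f\vee g=e$ and $fg=gf$ for all $f\in H^-$ and $g\in K^-$. Then $HK$ is a convex subuniverse, and $(h,k)\mapsto hk$ is an isomorphism $H\times K\to HK$.

*Proof.* The letters $f,g,h,k$, possibly decorated, range over $H^-,K^-,H,K$ respectively. For every $x\in C$,
$$x=fx\vee gx=xf\vee xg.\tag{$*$}$$
Given $h,h'$, all sufficiently small $f$ satisfy $f\le h'$, $fh\le h'$ and $hf\le h'$, because $H$ is closed under meets and residuals. The same holds in $K$.

*Commutation.* Given $f,k$, choose $g\le k$ and $g'$ with $kg'\le g$. By $(*)$,
$$fk=fkf\vee fkg'\le kf\vee fg=kf\vee gf=kf.$$
The mirror argument gives $kf\le fk$. Likewise $gh=hg$ for all $g,h$. Now given $h,k$, choose $f,g$ with $fh\le e$ and $gk\le e$. Then $(fh)k=k(fh)=fkh$ and $ghk=h(gk)=gkh$. By $(*)$, $hk=kh$. So the map is a monoid homomorphism.

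*Order.* The map is monotone. Suppose $hk\le h'k'$. Choose $f,g_1,g_2$ with $fh\le h'$, $g_1\le k$ and $g_2k'\le e$. Then
$$g_2g_1h\le g_2hk\le g_2h'k'\le h'.$$
So $h=fh\vee g_2g_1h\le h'$. Symmetrically, $k\le k'$. Thus the map is an order embedding.

*Convexity.* Suppose $h'k'\le x\le hk$. We may assume $h,k\ge e$. Choose $f\le h'$ and $g\le k'$ with $fh,hf,gk\le e$, and put
$$x_1=gx\vee f,\qquad x_2=fx\vee g.$$
Then $f\le x_1\le h$ and $g\le x_2\le k$, so $x_1\in H$ and $x_2\in K$. Since $gxf\le(gk)(hf)\le e$ and $fg\le x$,
$$x_1x_2=gxfx\vee gxg\vee f^2x\vee fg\le x.$$
For the converse, choose $g'\le g$ with $g'k\le g$, and $f'$ with $hf'\le f$. Then $g'xf'\le(g'k)(hf')\le fg$. Two uses of $(*)$ give
$$x=f^2x\vee g'xg\vee g'xf'\le x_1x_2.$$
So $x\in HK$. Being convex and directed both upwards and downwards, $HK$ is a sublattice.

*Residuals.* Let $z=(hk)\backslash(h'k')$. Clearly $z\ge(h\backslash h')(k\backslash k')$. Choose $g_1\le k$ and $g_2$ with $g_2k'\le e$, and put $g=g_2g_1$. Then $hgz\le g_2hkz\le g_2h'k'\le h'$, so $gz\le h\backslash h'$. Symmetrically, $fz\le k\backslash k'$ for some $f$. By $(*)$, $z\le(h\backslash h')\vee(k\backslash k')$. Convexity gives $z\in HK$. The other residual is symmetric.

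Finally, an isomorphism of ordered monoids preserves meets, joins and residuals. ∎

**Proposition 6.** Every variety of pointed residuated lattices splits convexly. If it has CEP, then it has (I).

*Proof.* Let $A\times B\le C$. Let $H,K$ be the convex hulls in $C$ of $A\times\{e\}$ and $\{e\}\times B$. They are subuniverses, because each operation is monotone or antitone in each argument.

Given $f\in H^-$ and $g\in K^-$, choose $f_0\le f$ in $A\times\{e\}$ and $g_0\le g$ in $\{e\}\times B$. Then $f_0\vee g_0=e$ and $f_0g_0=g_0f_0$. In particular $f\vee g=e$. With $m=f\wedge g$, we have
$$m=f_0mf_0\vee f_0mg_0\vee g_0mf_0\vee g_0mg_0\le f_0m\vee f_0g_0\vee mg_0\le fg\le m.$$
So $fg=m$, and symmetrically $gf=m$. By Lemma 5, $D=HK\cong H\times K$ is a convex subuniverse. It contains $A\times B$, and hence $0$. Its two projection kernels show that it splits.

Now assume CEP. The projection kernel of $D$ whose $e$-class is $H$ extends to a congruence $\beta$ of $C$. Its $e$-class $N$ is a convex subuniverse with $N\cap D=H$, so $N\cap K=\{e\}$.

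Let $n\in N^-$ and $g\in K^-$. By convexity, $n\vee g\in N\cap K$, so $n\vee g=e$. Put
$$n'=n\wedge(g\backslash(ng))\wedge((gn)/g).$$
Since $n\mathrel\beta e$, we have $n'\in N^-$, and so $n'\vee g=e$. Also $gn'\le ng$ and $n'g\le gn$. Therefore
$$n\wedge g=(n\wedge g)(g\vee n')\le ng\vee gn'=ng,$$
$$n\wedge g=(g\vee n')(n\wedge g)\le gn\vee n'g=gn.$$
Thus $ng=n\wedge g=gn$. By Lemma 5, $NK\cong N\times K$ is a subalgebra containing $D$.

Extend the projection kernel of $NK$ whose $e$-class is $K$ to a congruence $\alpha$ of $C$. The $e$-class of $\alpha\cap\beta$ is $K\cap N=\{e\}$. If $(x,y)\in\alpha\cap\beta$, then $(x\backslash y)\wedge e$ and $(y\backslash x)\wedge e$ lie in this class, so $x=y$. Hence $C$ splits, and Lemma 1 gives (I). ∎

Propositions 6 and 4(2) prove **Theorem B**. Proposition 6 and Theorem C(b) prove **Theorem C(c)**.

## 6. Proof of Theorem A, and consequences

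**(2) ⇒ (1).** The model completion gives AP. Lemmas 1 and 2 give CEP, and Theorem C(a) gives EDPC. Now apply (K1).

**(1) ⇒ (2).** By (K1), $V$ has a model completion, and EDPC implies CD. It remains to prove CIP.

By iterating EDPC, for conjunctions of equations $\varphi,\psi$ we obtain a conjunction of equations $\varphi\Rightarrow\psi$ that holds at $\bar a$ exactly when $\psi(\bar a)$ holds modulo $\mathrm{Cg}(\varphi(\bar a))$. Let $\varepsilon_1,\varepsilon_2,\zeta$ be the equations $x_1\approx x_2$, $x_3\approx x_4$ and $y\approx y'$. Put
$$\gamma=\bigl((\varepsilon_1\Rightarrow\zeta)\ \&\ (\varepsilon_2\Rightarrow\zeta)\bigr)\Rightarrow\zeta.$$
Each $\varepsilon_i$ implies $\gamma$ in $V$. Applying EVRP twice gives $\pi(x_1,\dots,x_4)$ with $V\models\varepsilon_i\to\pi$ for $i=1,2$ and $V\models\pi\to\gamma$. Neither application yields $\bot$, since $\varepsilon_1$ is satisfiable.

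The first two implications give $\mathrm{Cg}(\pi(\bar a))\subseteq\mathrm{Cg}(a_1,a_2)\cap\mathrm{Cg}(a_3,a_4)$. Conversely, let $(b,b')$ lie in this intersection. Modulo $\mathrm{Cg}(\pi(\bar a))$, the formula $\gamma$ and both formulas $\varepsilon_i\Rightarrow\zeta$ hold at $(\bar a,b,b')$. Hence $b$ and $b'$ are identified. By (P3), $V$ has CIP.

**(2) ⇔ (3).** Lemma 1 gives (2) ⇒ (3). Under (3), Lemma 2 gives CEP, Theorem C(b) gives EDPC, and Lemma 2 then gives CIP.

**Condition (4).** We have (1) ⇒ (4) by (K1) and because EDPC implies CEP. Proposition 6 gives (4) ⇒ (3). ∎

**Corollary 7.** Let $V$ be one of the following:

- a semilinear variety of pointed residuated lattices;
- a bounded variety of pointed residuated lattices, meaning that a constant term names the least element;
- a variety of modal algebras.

Then $V$ has a model completion if and only if it is coherent and has AP, EDPC and EVRP.

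*Proof.* It suffices to check (I). In the first case, subdirectly irreducible members are chains. In the second, if $\bot$ is least then $\bot\backslash\bot$ is greatest. So the convex hull of any subalgebra is the whole algebra, and Proposition 6 and Lemma 1 apply.

In the third case, let $A\times B\le C$ and $y=(0,1)$. Then $y\le\Box y$ and $\neg y\le\Box\neg y$. So $\sim_{\neg y}$ and $\sim_y$ are congruences that split $C$. ∎

A Hamiltonian variety has EDPC exactly when it satisfies $(x\wedge e)^n\approx(x\wedge e)^{n+1}$ for some $n$ (see [MR, Proposition 6.3]). By Theorem C, such an identity is necessary even for a model companion. For example, MTL-algebras have no model companion.

Also, DPC passes to subvarieties, and it fails for MV-algebras and for abelian $\ell$-groups by that criterion and [FGQ]. By Theorem B, no variety of pointed residuated lattices containing either class has a model completion.

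## 7. Proof of Theorem D(1)

We modify the usual duality between finite Heyting algebras and finite posets. The local multiplication rule is the one in van Alten's example of a residuated chain without CEP (see [FS, §2]).

### Frames

A **frame** is a finite poset $X=P\sqcup Q\sqcup S\sqcup T\sqcup\{\infty\}$ with greatest element $\infty$, a bijection $s:T\to S$, and a map $q:T\to Q$, such that:

- for $t\in T$, ${\uparrow}t=\{t,\infty\}$ and ${\uparrow}s(t)=\{s(t),t,\infty\}$;
- for $r\in P\cup Q$, ${\uparrow}r$ consists of $r$, $\infty$, and some pairs $s(t),t$ (possibly none);
- $q(t)$ is the unique element of $Q$ below $t$.

Let $X^+$ be the lattice of nonempty upsets of $X$. Put $e=X$ and $0=X-Q$, and define
$$v\in xy\iff v\in x\cap y\qquad(v\notin T),$$
$$t\in xy\iff(q(t)\in x\text{ and }t\in y)\text{ or }(t\in x\text{ and }s(t)\in y)\qquad(t\in T).$$

The set $xy$ is an upset, since $s(t)\in x\cap y$ implies $t\in xy$. At each triple $q(t),t,s(t)$, the rule is multiplication of upper triangular Boolean $2\times2$ matrices, so it is associative. It distributes over unions, has unit $X$, and has the least upset $\{\infty\}$ as a zero. Hence $X^+$ is an integral, distributive, pointed residuated lattice.

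A point $v$ lies in $x\backslash y$ if and only if $x\cdot{\uparrow}v\subseteq y$, and similarly for $y/x$. This gives the following table.

| Point | Lies in $x\backslash y$ iff | Lies in $y/x$ iff |
|---|---|---|
| $t\in T$ | $q(t)\notin x$ or $t\in y$ | $s(t)\notin x$ or $t\in y$ |
| $v\in Q$ | $x\cap{\uparrow}v\subseteq y$ | $x\cap{\uparrow}v\subseteq y$ |
| $v\in P\cup S\cup\{\infty\}$ | $x\cap{\uparrow}v\subseteq y$ | $x\cap{\uparrow}v\subseteq y\cup T$ |

Note that $t\in x^2$ if and only if $s(t)\in x$. Together with the table, this shows that Heyting implication is a term operation:
$$x\to y:=\{v:x\cap{\uparrow}v\subseteq y\}=y\vee(x\backslash y)^2.$$

Set $s(\infty)=\infty$. A **morphism** $\varphi:Y\to X$ of frames is a map such that:

- $\varphi[{\uparrow}v]={\uparrow}\varphi(v)$ for all $v$;
- $\varphi[Q_Y]\subseteq Q_X$, $\ \varphi[P_Y]\subseteq P_X\cup S_X\cup\{\infty\}$, and $\varphi[T_Y]\subseteq T_X\cup\{\infty\}$;
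- for $t\in T_Y$, $\varphi(s(t))=s(\varphi(t))$, and $\varphi(q(t))=q(\varphi(t))$ if $\varphi(t)\ne\infty$.

Then $\varphi^{-1}:X^+\to Y^+$ is a homomorphism. Indeed, if $t\in T_Y$ and $\varphi(t)=\infty$, then $t$ and $s(t)$ lie in every inverse image, so $t$ lies in their products and residuals. At every other point $v$, the defining conditions above correspond to those at $\varphi(v)$. If $\varphi$ is surjective, then $\varphi^{-1}$ is an embedding.

**Lemma 8.** Let $A\le Y^+$. There are a frame $X$ and an isomorphism $A\cong X^+$, depending only on the abstract algebra $A$, under which the inclusion is $\varphi^{-1}$ for a surjective morphism $\varphi:Y\to X$.

*Proof.* Let $X$ consist of the prime lattice filters of $A$ together with $\infty=A$, ordered by inclusion. Birkhoff duality identifies the lattice $A$ with the nonempty upsets of $X$. The inclusion becomes $\varphi^{-1}$, where $\varphi(v)=\{x\in A:v\in x\}$ is monotone and surjective.

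Suppose $\varphi(v)\le F\ne\infty$. Let $x,y\in A$ correspond to ${\uparrow}F$ and ${\uparrow}F-\{F\}$. Since $A$ is closed under $\to$, we have $v\notin x\to y$. So some $v'\ge v$ lies in $x$ but not in $y$, which means $\varphi(v')=F$. Thus
$$\varphi[{\uparrow}v]={\uparrow}\varphi(v).\tag{$**$}$$

Let $Q_X$ be the set of prime filters omitting $0$. Let $T_X$ be the set of those not closed under squaring. For $F\in T_X$, put $s(F)=\{x:x^2\in F\}$. Let $S_X=s[T_X]$, and let $P_X$ consist of the remaining prime filters. Clearly $\varphi^{-1}[Q_X]=Q_Y$, and $\varphi(v)\notin T_X$ when $v\notin T_Y$.

Let $t\in T_Y$. We have $\varphi(s(t))=\{x:x^2\in\varphi(t)\}$. If $\varphi(t)\ne\infty$, choose $b\in A$ with $t\notin b$. By the table, $0\backslash b$ contains $t$ but not $s(t)$, so $\varphi(t)\in T_X$. Hence
$$T_X=\varphi[T_Y]-\{\infty\},\qquad S_X=\varphi[S_Y]-\{\infty\},$$
and $Q_X,S_X,T_X$ are pairwise disjoint.

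For $F\in T_X$, choose $m\in F$ with $m^2\notin F$. Whenever $\varphi(t)=F$, we have $t\in m$ and $s(t)\notin m$, so
$$\varphi(q(t))=\{x:xm\in F\}.$$
This is independent of $t$; call it $q(F)$. If $r\in Q_Y$ and $\varphi(r)\le F$, then $(**)$ gives $t>r$ with $\varphi(t)=F$. So $r=q(t)$ and $\varphi(r)=q(F)$. Thus $q(F)$ is the unique element of $Q_X$ below $F$.

By $(**)$, the principal upsets of $X$ have the required forms, and in particular $s$ is injective. So $X$ is a frame and $\varphi$ is a morphism. The embedding $\varphi^{-1}:X^+\to Y^+$ has image $A$. The frame structure and the identification of $A$ with $X^+$ are determined by $A$ alone. ∎

Let $\mathcal K$ be the class of algebras isomorphic to some $X^+$, and let $V$ be the variety it generates.

**Lemma 9.** $V$ is locally finite, and its finite members are exactly the members of $\mathcal K$.

*Proof.* By Lemma 8, $\mathcal K$ is closed under subalgebras. Gluing frames at $\infty$ shows that it is closed under finite products.

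Let $\theta$ be a congruence of $X^+$, and let $U$ be the least element of its $e$-class. Since $\theta$ respects $\wedge$ and $\to$, we have $x\mathrel\theta y$ if and only if $x\cap U=y\cap U$. If $t\in U\cap T$, then $(U\cdot{\uparrow}t)\mathrel\theta{\uparrow}t$ gives $t\in U\cdot{\uparrow}t$. Hence $q(t)\in U$, and so $s(t)\in U$. Thus $U$ is a frame, its inclusion is a morphism, and $X^+/\theta\cong U^+$. So $\mathcal K$ is closed under homomorphic images.

Suppose $x_1,\dots,x_n$ generate $X^+$. Put $\kappa(v)=\{i:v\in x_i\}$, and for $t\in T$ put $\kappa'(t)=(\kappa(t),\kappa(s(t)))$. Give each point a *type*, recording which of the five parts it belongs to together with:

- for $r\in Q$: $\kappa(r)$ and $\{\kappa'(t):r<t\in T\}$;
- for $t\in T$ and for $s(t)$: $\kappa'(t)$ and the type of $q(t)$;
- for $r\in P$: $\kappa(r)$ and the set of types of points of $T$ above $r$.

The number of types is bounded in terms of $n$. The type of $v$ determines the set of types in ${\uparrow}v$. The type of $t\in T$ determines those of $s(t)$ and $q(t)$. So the members of $X^+$ that are unions of type classes form a subalgebra containing the generators. Therefore distinct points have distinct types.

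It follows that $\mathcal K$ has finitely many $n$-generated members up to isomorphism. Hence the $n$-generated free algebra of $V$ embeds in a finite product of members of $\mathcal K$. It and all its quotients belong to $\mathcal K$. ∎

**Lemma 10.** $V$ has AP.

*Proof.* By local finiteness and compactness applied to diagrams, it suffices to amalgamate finite algebras. By Lemmas 8 and 9, we may start from surjective morphisms $\varphi_i:Y_i\to X$, $i=1,2$. Write $P_i,Q_i,S_i,T_i$ for the parts of $Y_i$. Call $(v_1,v_2)\in Y_1\times Y_2$ *matching* if $\varphi_1(v_1)=\varphi_2(v_2)$.

Define a frame $W$ with a new top $\infty$ and the following disjoint parts.

- $Q_W$ consists of the matching pairs in $Q_1\times Q_2$.
- $P_W$ consists of the matching pairs $(p_1,p_2)$ with $p_i\in P_i\cup S_i\cup\{\infty\}$.
- $T_W$ consists of the triples $\tau=(t_1,t_2,r)$ such that $(t_1,t_2)$ is matching, $t_i\in T_i\cup\{\infty\}$, $r=(r_1,r_2)\in Q_W$, and $r_i<t_i$.
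- $S_W$ consists of formal copies $s(\tau)$ of these triples.

Put $q(t_1,t_2,r)=r$. Place $(p_1,p_2)\in P_W$ below $\tau$ and $s(\tau)$ exactly when $p_1\le t_1$ and $p_2\le t_2$. The frame axioms determine the rest of the order.

Let $\psi_i:W\to Y_i$ take the $i$-th coordinate, with $\psi_i(s(\tau))=s(t_i)$ and $\psi_i(\infty)=\infty$. Then $\varphi_1\psi_1=\varphi_2\psi_2$. All conditions for $\psi_1$ to be a morphism are immediate except the following one. Given $v=(v_1,v_2)\in P_W\cup Q_W$ and $v_1<t_1\in T_1$, we need a triple $(t_1,t_2,r)$ above $v$.

*Case $\varphi_1(t_1)=\infty$.* Take $t_2=\infty$. If $v\in Q_W$, take $r=v$. Otherwise take any $r\in Q_W$ with first coordinate $q(t_1)$. One exists because $\varphi_2$ is surjective.

*Case $\varphi_1(t_1)\in T_X$.* Since $\varphi_2(v_2)\le\varphi_1(t_1)$, there is $t_2\ge v_2$ matching $t_1$, and necessarily $t_2\in T_2$. Take $r=(q(t_1),q(t_2))$. This pair is matching, and it equals $v$ if $v\in Q_W$.

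So $\psi_1$ is a morphism. Since $\varphi_2$ is surjective, the image of $\psi_1$ contains $P_1\cup Q_1$. The image is an upset containing $\infty$, so $\psi_1$ is surjective. The same holds for $\psi_2$. Hence $\psi_1^{-1}$ and $\psi_2^{-1}$ form an amalgam. ∎

A locally finite variety with AP has a model completion ([Wh]; see [MR, Corollary 3.3]). So $V$ has one.

Finally, let $X$ be the frame with one point $p,q,s,t$ in each of $P,Q,S,T$, and with $p,q<s<t$. Let $X_0$ be the frame $\{p,q,\infty\}$. Sending $s,t$ to $\infty$ is a surjective morphism $X\to X_0$, so $X_0^+$ embeds in $X^+$.

The algebra $X_0^+$ has a nontrivial quotient satisfying $0=e$, namely $\{p,\infty\}^+$. The algebra $X^+$ has none. Indeed, by the proof of Lemma 9, the corresponding upset $U$ omits $q$, hence $t$, hence also $s$ and $p$. So CEP fails in $V$, and therefore EDPC fails too. This proves Theorem D(1). ∎

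## 8. Proof of Theorem D(2)

Let $G=\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$, and let $G_n$ be the sum of the first $n$ summands. Let $V$ be the variety of Boolean algebras with a $G$-action by automorphisms, with one unary symbol for each group element. Define $V_n$, in the sublanguage $L_n$, in the same way using $G_n$.

**CEP and (I).** Congruences correspond to invariant ideals. An invariant ideal of a subalgebra is the restriction of its downward closure, so CEP holds. If $A\times B\le C$, then $(0,1)$ and $(1,0)$ are fixed by $G$, and their principal ideals split $C$. So (I) holds.

**Failure of EDPC.** Any finite set of equations lies in some $L_n$. Choose $g\notin G_n$. In the power set $\mathcal P(G)$, the element $\{g\}$ belongs to the invariant ideal generated by $\{1_G\}$. In $\mathcal P(G\times\{0,1\})$, with $G$ acting on the first coordinate, $\{(g,1)\}$ does not belong to the invariant ideal generated by $\{(1_G,0)\}$. The two pairs generate $L_n$-subalgebras that are isomorphic by a map matching the generators. So no $L_n$-equations distinguish them.

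**A model completion.** We use [MR, Proposition 3.8]. It says that a universal class has a model completion if and only if, for every conjunction of literals $\psi(\bar x,\bar y)$, there is a quantifier-free $\chi(\bar x)$ such that:

- $\psi$ implies $\chi$ in the class;
- whenever $\chi(\bar a)$ holds in a member, $\exists\bar y\,\psi(\bar a,\bar y)$ holds in some extension within the class.

Each $V_n$ is locally finite. It has AP, because Boolean pushouts of embeddings are amalgams and inherit the group action. So $V_n$ has a model completion.

Given $\psi$, choose $n$ with $\psi$ in $L_n$, and take the formula $\chi$ provided for $V_n$. Then $V\models\psi\to\chi$. Suppose $A\in V$ satisfies $\chi(\bar a)$. Its $L_n$-reduct has an extension $B\in V_n$ satisfying $\psi(\bar a,\bar b)$ for some $\bar b$.

Write $G=G_n\times G'$. Each $g\in G'$ acts on $A$ as an $L_n$-automorphism. Repeated amalgamation in $V_n$, followed by a union, gives an extension $B'\in V_n$ of $A$ and embeddings $j_g:B\to B'$, for $g\in G'$, such that $j_g(a)=ga$ for all $a\in A$.

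Let $G_n$ act coordinatewise on $C=(B')^{G'}$, and let $h\in G'$ act by $(hx)_g=x_{gh}$. Then $C\in V$. The map $j(b)=(j_g(b))_{g\in G'}$ is an $L_n$-embedding of $B$ in $C$, and its restriction to $A$ is $G$-equivariant. So $C$ extends $A$ in $V$ and satisfies $\psi(j\bar a,j\bar b)$. The criterion holds, and $V$ has a model completion. ∎

One question remains open: does every CD variety in a *finite* language with CEP and a model completion have EDPC?
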